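# Immanants are equivalent to matchings and have a sublinear exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

For a partition $\lambda$ of $n$, let $b=b(\lambda)$ be the number of boxes outside its first column. The immanant $\mathrm{imm}_\lambda$ can be evaluated in time $n^{O(b)}$, and Curticapean proved that immanant families with unbounded $b$ are hard. His quantitative lower bound assumes $\#\mathsf{ETH}$, which was refuted in 2026. We sharpen the dichotomy in two ways, both unconditional.

- Every immanant can be evaluated in time $\binom nb^{o(1)}$ as soon as $b$ and $n/b$ tend to infinity. For $b\le\sqrt n$, the time is $n^{O(b\sqrt{\log\log b/\log b})}$.
- Every immanant reduces in polynomial time to counting $10b$-matchings. This reverses Curticapean's reduction, and it shows that his assumption $\mathsf{FPT}\ne\#\mathsf W[1]$ is also necessary.

## 1 Introduction

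Every irreducible character $\chi_\lambda$ of $S_n$ defines a matrix function
$$\mathrm{imm}_\lambda(A)=\sum_{\pi\in S_n}\chi_\lambda(\pi)\prod_{i=1}^nA_{i,\pi(i)},$$
called an *immanant*. A single column $\lambda=(1^n)$ gives the determinant, and a single row $\lambda=(n)$ gives the permanent. The number $b(\lambda)$ of boxes outside the first column measures the distance from the determinant. For a family $\Lambda$ of partitions, $\mathrm{Imm}(\Lambda)$ is the problem of computing $\mathrm{imm}_\lambda(A)$ from $A$ and $\lambda\in\Lambda$.

**The dichotomy.** Hartmann [13] evaluates $\mathrm{imm}_\lambda$ in time $O(n^{6b+4})$. The algorithms of Barvinok [3] and Bürgisser [5] have bounds polynomial in numbers of tableaux of shape $\lambda$, and these are at least $\binom{n-b}{b}$.

After hardness results for special shapes [4, 5, 17, 21], Curticapean [6] treated all shapes. A family $\Lambda$ *computationally supports growth $g$* if, given $n$, one can find in polynomial time some $\lambda\in\Lambda$ of size $\Theta(n)$ with $b(\lambda)\ge g(n)$. He proved:

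- If $g\in\omega(1)$, then $\mathrm{Imm}(\Lambda)\notin\mathsf{FP}$ unless $\mathsf{FPT}=\#\mathsf W[1]$.
- If $g\in\Omega(n^\alpha)$, then $\mathrm{Imm}(\Lambda)$ is $\#\mathsf P$-hard, and $\#\mathsf{ETH}$ excludes time $\exp(o(n^\alpha))$.

Later work gave an unconditional dichotomy for symmetric circuits [8] and completeness under projections for further shapes [9].

**What remains open.** The dichotomy does not say how hard a hard immanant is. Its only quantitative statement has lost its hypothesis: refutations of the exponential-time hypothesis appeared in 2026 (see [14, 18]), followed by a refutation of $\#\mathsf{ETH}$ [10]. To our knowledge, no bound $n^{o(b)}$ was known for general immanants. Also, the reduction in [6] goes in one direction only, from matchings to immanants. It leaves open whether some shapes are much harder than others with the same $b$.

### 1.1 Our results

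Logarithms have base 2, and we put
$$\eta(x)=\sqrt{\frac{\log\log(x+4)}{\log(x+4)}}.$$

**Theorem 1.** *Given $\lambda\vdash n$ with $b=b(\lambda)\ge1$ and $A\in\mathbb Q^{n\times n}$, the value $\mathrm{imm}_\lambda(A)$ can be computed deterministically with*
$$n^{O(1)}\cdot(2n/b)^{O(b\,\eta(m))},\qquad m=\min\{b,\,n/b\},$$
*arithmetic operations. The polynomial $\mathrm{imm}_\lambda$ has arithmetic circuits of this size. All implied constants are absolute.*

For $b\le n/2$, the bound reads $n^{O(1)}\binom nb^{O(\eta(m))}$. In the two regimes of the dichotomy it gives:

| Regime | Earlier bound | Theorem 1 |
|---|---|---|
| $4\le b\le\sqrt n$ | $n^{O(b)}$ | $n^{O(b\sqrt{\log\log b/\log b})}$ |
| $b=\Theta(n^\alpha)$, $0<\alpha<1$ | $\exp(O(n^\alpha\log n))$ | $\exp(O(n^\alpha\sqrt{\log n\log\log n}))$ |

Theorem 1 saves nothing when $b=\Theta(n)$, so it does not speed up the permanent.

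The second result identifies the complexity of immanants with that of one canonical problem. For an edge-weighted bipartite graph $G$, let $\#\mathrm{Match}(G,k)$ be the total weight of its $k$-edge matchings.

**Theorem 2.** *For $\lambda\vdash n$ with $b(\lambda)\geq 1$, the value $\mathrm{imm}_\lambda(A)$ can be computed in polynomial time from values $\#\mathrm{Match}(G,10\,b(\lambda))$ for graphs $G$ on $n^{O(1)}$ vertices.*

*Consequently, there is an absolute constant $C$ such that $\mathrm{imm}_\lambda$ reduces to $\mathrm{imm}_\mu$ whenever $b(\mu)\ge C\,b(\lambda)$ and $\mu$ has at least $b(\mu)+n^C$ rows. The reduction takes time polynomial in the input length and $|\mu|$.*

Thus the shape of $\lambda$ is irrelevant up to a constant factor in $b$ and a polynomial change in $n$. It also follows that the dichotomy cannot be proved from a weaker assumption.

**Corollary 3.** *The following are equivalent.*

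1. $\mathsf{FPT}\ne\#\mathsf W[1]$.
2. *$\mathrm{Imm}(\Lambda)\notin\mathsf{FP}$ for every $\Lambda$ that computationally supports some growth $g\in\omega(1)$.*

### 1.2 Proof outline

**Removing the first column (Section 3).** We express $\mathrm{imm}_\lambda(A)$ through inner products of pairs of branching programs of length $b$. No character values have to be computed.

**Reducing to matchings (Section 4).** Such an inner product is a signed count of set packings, and a constant-size gadget turns these into matchings.

**Reducing to networks (Section 5).** The same inner product is a short sum of tensor networks with $O(b\log(2n/b))$ Boolean wires. We avoid enumerating the $b!$ ways of matching up the two programs, since that would erase the saving for $b=n^\alpha$.

**Contracting networks (Section 6).** We place the nodes on a $d$-dimensional cube and make the value of the network part of a Laurent polynomial with one variable per direction. In an exterior algebra, the degrees of this polynomial are concentrated. It is therefore determined by a few derivatives in each single variable. Each such derivative moves little information across one coordinate hyperplane, so we can split the cube there and recurse.

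### 1.3 Sources of the ideas

Section 3 starts from a classical identity of Littlewood, in the form given by Goulden and Jackson [12]. Inner products of this kind appear in work on multilinear monomials [2, 20]. Enforcing equalities in matchings by inclusion–exclusion goes back to Curticapean and Marx [7].

Subexponential contraction of networks belongs to the 2026 work on the exponential-time hypothesis, and we claim no priority for it. The bound used in [11] saves a factor $\sqrt{\log}$ in the exponent, slightly more than our Lemma 10. We need nodes with large arbitrary tables and so give a complete proof, which may overlap with the proofs in that literature. Its degree argument is in the spirit of Smolensky [22] and Alman and Williams [1]. What we claim as new are Theorems 1 and 2 and Corollary 3.

## 2 Preliminaries

For $S\subseteq[n]$, write $z^S=\prod_{v\in S}z_v$, and let $A_S$ be the principal submatrix of $A$ on $S$. The conjugate of $\lambda$ is $\lambda'$, so $\lambda'_1=n-b$. Symmetric functions are applied to a matrix through its eigenvalues. We use the standard bound $\binom Y{\le x}\le(3Y/x)^x$ for $0<x\le Y$.

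We count arithmetic operations over $\mathbb Q$. All numbers that occur have bit length polynomial in the input length and the stated bound. Our bounds therefore also hold in the bit model, up to a polynomial in the input length.

**Branching programs.** A *program* of length $k$ and width $W$ is a product $P=B_1(z)\cdots B_k(z)$ of matrices of linear forms. Each matrix has at most $W$ rows and columns, $B_1$ is a row, and $B_k$ is a column. For homogeneous polynomials of degree $k$, define
$$\langle P,Q\rangle=\sum_{|S|=k}[z^S]P\cdot[z^S]Q.$$

An algebraic branching program in the general sense is an acyclic graph with affine edge labels. It computes the sum of the weights of its source–sink paths.

**Fact 4** ([16, 19]). *Given algebraic branching programs for the entries of a matrix, one can construct one for its determinant. Given an algebraic branching program, one can construct a program of length $k$ for its homogeneous part of degree $k\geq1$. Both constructions take polynomial time and use no divisions.*

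**Networks.** A *network* is a loopless multigraph whose edges, called *wires*, take values in $\{0,1\}$. Each node has a *table*, which is a rational-valued function of its wires. The *value* of the network is the sum, over all assignments to the wires, of the product of the tables. A *bundle* is a set of parallel wires encoding an element of a finite set. Tables vanish on invalid encodings.

**Matchings reduce to immanants.** The following result is needed only for the second half of Theorem 2.

**Theorem 5** (Curticapean [6], proof of Theorem 2). *There is a constant $c_0$ with the following property. Let $G$ be a weighted bipartite graph on $\nu$ vertices, let $k\le\nu$, and let $\mu$ be a partition with $b(\mu)\ge c_0k$ and at least $b(\mu)+c_0\nu^2$ rows. Then $\#\mathrm{Match}(G,k)$ can be computed with an oracle for $\mathrm{imm}_\mu$, in time polynomial in the input length and $|\mu|$.*

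## 3 Removing the first column

**Lemma 6.** *Let $\lambda\vdash n$ with $b=b(\lambda)\ge1$, and let $A$ be invertible. In polynomial time, we can construct programs $P_k,Q_k$ for $0\le k\le b$, of length $b$ and width $n^{O(1)}$ in $2n$ variables, such that*
$$\mathrm{imm}_\lambda(A)=\det(A)\sum_{k=0}^b(-1)^{b-k}\langle P_k,Q_k\rangle.$$

*Proof.* Let $Z=\mathrm{diag}(z_1,\dots,z_n)$. The power sum $p_r(ZA)=\mathrm{tr}(ZA)^r$ enumerates closed walks of length $r$. Let $C_\rho$ be the conjugacy class of cycle type $\rho\vdash n$. In $[z_1\cdots z_n]\,p_\rho(ZA)$, every $\pi\in C_\rho$ contributes its weight $\prod_iA_{i,\pi(i)}$ exactly $n!/|C_\rho|$ times, and nothing else contributes. Frobenius' formula $s_\lambda=\frac1{n!}\sum_\rho|C_\rho|\chi_\lambda(\rho)p_\rho$ thus gives
$$\mathrm{imm}_\lambda(A)=[z_1\cdots z_n]\,s_\lambda(ZA).$$

Since $\lambda_1\le b+1$, the dual Jacobi–Trudi identity [15, I.3] reads $s_\lambda=\det(e_{\lambda'_i-i+j})_{i,j=1}^{b+1}$. Expanding along the first row yields
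$$s_\lambda(ZA)=\sum_{k=0}^b(-1)^{b-k}\,e_{n-k}(ZA)\cdot P_k,$$
where the minor $P_k$ is homogeneous of degree $k$ in $z$.

We have $e_r(ZA)=\sum_{|T|=r}\det(A_T)z^T$. Hence
$$[z_1\cdots z_n]\,e_{n-k}(ZA)P_k=\sum_{|S|=k}\det(A_{[n]\setminus S})\,[z^S]P_k.$$
By Jacobi's identity for complementary minors,
$$\det(A_{[n]\setminus S})=\det(A)\det((A^{-1})_S)=\det(A)\,[z^S]Q_k,\qquad Q_k:=e_k(ZA^{-1}).$$
This proves the formula.

Each $e_r(ZA)$ is a homogeneous part of $\det(I+ZA)$, and likewise for $A^{-1}$. Fact 4 therefore gives programs of length $k$ for $P_k$ and $Q_k$ when $k\geq1$; for $k=0$ both are constants. Finally, multiply both polynomials by the same $b-k$ fresh variables. This makes the length $b$ and preserves the inner product. ∎

A singular matrix $A$ is handled by interpolation. The function $t\mapsto\mathrm{imm}_\lambda(A+tI)$ is a polynomial of degree at most $n$, and $A+tI$ is invertible for at least $n+1$ values $t\in\{0,\dots,2n\}$.

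## 4 Reducing to matchings

Let $\mathcal F$ be a family of weighted $5$-element subsets of a ground set $U$. Write $\mathrm{Pack}(\mathcal F,t)$ for the sum, over all subfamilies of $t$ pairwise disjoint sets, of the product of their weights.

**Lemma 7.** *In polynomial time, we can construct a weighted bipartite graph $G$ such that $\mathrm{Pack}(\mathcal F,t)=\#\mathrm{Match}(G,5t)$ for all $t$.*

*Proof.* Work in the commutative algebra $\mathbb Q[y_u:u\in U]/(y_u^2:u\in U)$. The left side of $G$ is $U$. We describe a right vertex by the linear form $L$ whose coefficients are the weights of its edges. Then $\#\mathrm{Match}(G,j)$ is the sum of the coefficients of degree $j$ in $\prod_L(1+L)$.

For each $F=\{u_1,\dots,u_5\}\in\mathcal F$ of weight $\omega_F$, add the 16 right vertices
$$L_\epsilon=\tfrac{\omega_F}{384}\,\epsilon_1y_{u_1}+\epsilon_2y_{u_2}+\dots+\epsilon_5y_{u_5},\qquad\epsilon\in\{\pm1\}^5,\quad\epsilon_1\cdots\epsilon_5=1.$$
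For nonempty $I\subseteq[5]$, the sum $\sum_\epsilon\prod_{i\in I}\epsilon_i$ is $16$ if $I=[5]$ and $0$ otherwise. Therefore
$$\sum_\epsilon\ln(1+L_\epsilon)=16\cdot4!\cdot\tfrac{\omega_F}{384}\,y^F=\omega_Fy^F,$$
and so $\prod_\epsilon(1+L_\epsilon)=1+\omega_Fy^F$. The coefficients of degree $5t$ in $\prod_F(1+\omega_Fy^F)$ sum to $\mathrm{Pack}(\mathcal F,t)$. ∎

**Lemma 8.** *Given programs $P,Q$ of length $k\ge1$, we can construct in polynomial time a weighted bipartite graph $G$ with $\langle P,Q\rangle=(-1)^k\,\#\mathrm{Match}(G,10k)$.*

*Proof.* The two programs have $2k$ matrices in total, which we call *positions*. A *move* at a position is a triple $(\alpha,v,\beta)$. Its weight is the coefficient of $z_v$ in entry $(\alpha,\beta)$ of that matrix. Then $\langle P,Q\rangle$ is the total weight of all choices of one move per position such that:

- (a) within each program, the variables are distinct;
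- (b) consecutive moves in a program agree on their shared index;
- (c) both programs use the same set of variables.

The ground set has a *hard* element for each position and for each pair (program, variable). It has a *soft* element for each variable, and for each triple (program, boundary between consecutive positions, index at that boundary). A move naturally *offers* two hard elements and at most three soft elements.

For each move and each subset $R$ of its soft elements, put one set into $\mathcal F$. It consists of the two hard elements, the set $R$, and $3-|R|$ fresh elements. Its weight is $(-1)^{|R|}$ times the weight of the move.

The hard elements force a packing of $2k$ sets to contain one move per position and to satisfy (a). Fix such moves and sum over the subsets $R$. A soft element offered by $j$ moves is taken by none or by exactly one of them, so it contributes the factor $1-j$. Here $j\le2$, by (a) and because each position has one move.

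The contribution therefore vanishes unless every offered soft element is offered twice, which is equivalent to (b) and (c). In that case $2(k-1)+k$ elements contribute $-1$ each. Thus $\mathrm{Pack}(\mathcal F,2k)=(-1)^k\langle P,Q\rangle$, and Lemma 7 applies. ∎

## 5 Reducing to networks

**Lemma 9.** *Let $P,Q$ be programs of length $k\le n$ and width $W$ in $n$ variables, and let $1\le K\le k$. Then $\langle P,Q\rangle$ is the sum of the values of at most $(k+1)^{2K^2}$ networks. Each has $3K$ nodes and maximum degree at most*
$$w=O\!\left(\frac kK\log\frac{2nK^2}k+K+\log(nW)\right),$$
*and each can be constructed with $2^{O(w)}$ operations.*

*Proof.* Split $[k]$ into consecutive intervals $I_1,\dots,I_K$ whose sizes $k_x$ lie between $k/2K$ and $2k/K$. For $|S|=k_x$, define the matrix $P_x(S)=[z^S]\prod_{i\in I_x}B_i(z)$. Then
$$[z^S]P=\sum_{S=S_1\sqcup\dots\sqcup S_K}P_1(S_1)\cdots P_K(S_K).$$
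Dynamic programming over subsets computes all $P_x(S)$ with $\binom n{\le k_x}(nW)^{O(1)}=2^{O(w)}$ operations. Define $Q_y(T)$ in the same way.

Thus $\langle P,Q\rangle$ is a sum over a $k$-set $S$, two ordered partitions $(S_x)$ and $(T_y)$ of $S$, and the matrix indices between consecutive intervals. Cut the increasing enumeration of $S$ into chunks $U_1,\dots,U_K$ of sizes $k_1,\dots,k_K$, and put
$$S_{xt}=S_x\cap U_t,\qquad T_{yt}=T_y\cap U_t.$$
We build one network for each possible choice of the $2K^2$ sizes $|S_{xt}|$ and $|T_{yt}|$.

The nodes are $\mathsf p_x,\mathsf q_y,\mathsf u_t$ for $x,y,t\in[K]$, and the bundles are as follows.

- The bundle $\mathsf p_x\mathsf u_t$ carries a subset $S_{xt}\subseteq[n]$ of the chosen size. The bundle $\mathsf q_y\mathsf u_t$ likewise carries $T_{yt}$.
- The bundles $\mathsf p_x\mathsf p_{x+1}$ and $\mathsf q_y\mathsf q_{y+1}$ carry matrix indices.
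- The bundle $\mathsf u_t\mathsf u_{t+1}$ carries an element of $[n]$.

The table of $\mathsf p_x$ is zero unless its sets are pairwise disjoint. Otherwise it is the entry of $P_x(\bigcup_tS_{xt})$ selected by its index bundles. The table of $\mathsf q_y$ is analogous. The table of $\mathsf u_t$ is $1$ if the following conditions hold, and $0$ otherwise:

- $(S_{xt})_x$ and $(T_{yt})_y$ are two partitions of the same set $U_t$, with empty parts allowed;
- if $t>1$, then $\min U_t$ exceeds the element on the bundle to $\mathsf u_{t-1}$;
- if $t<K$, then the bundle to $\mathsf u_{t+1}$ carries $\max U_t$.

The admissible assignments are in weight-preserving bijection with the terms of $\langle P,Q\rangle$ that have the chosen sizes.

Encode each subset by its rank among the subsets of its size. The number of wires in the set bundles at $\mathsf p_x$ is then at most
$$K+\sum_t\log\binom n{|S_{xt}|}\le K+\log\binom{nK}{k_x}\le K+\frac{2k}K\log\frac{6nK^2}k.$$
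The same bound holds at $\mathsf q_y$, and twice this bound holds at $\mathsf u_t$. The other bundles add $O(\log(nW))$ wires per node. ∎

## 6 Contracting networks

**Lemma 10.** *The value of a network with $K$ nodes and maximum degree at most $w\geq1$ can be computed with $2^{O(Kw\,\eta(K))}$ operations.*

The proof occupies this section. Set
$$d=\lfloor\tfrac13\log K\rfloor,\qquad\kappa=2^d,\qquad D=2^{\lceil\log d\rceil},\qquad\delta=\sqrt{16\ln D/d}.$$
Then $\delta=\Theta(\eta(K))$. Brute force suffices for bounded $K$, so we assume that $d$ is large. In particular, $\delta\le1/2$ and $\lceil\log(1/\delta)\rceil\le d/2$.

### 6.1 Arranging the wires in a grid

Let $X=\mathbb F_2^d$. Distribute the nodes evenly into groups indexed by $x\in X$. Each group meets at most $w'=\lceil K/\kappa\rceil w$ wire ends. Greedily colour the wires with $2w'$ colours so that wires touching a common group get different colours. Then distribute the colours evenly into classes indexed by $y\in X$.

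Let *cell* $(x,y)$ consist of the wire ends in group $x$ whose colour is in class $y$. It has at most $2\lceil2w'/\kappa\rceil$ elements. We write the bits on these ends as $N$ digits from $[D]$, padding with zero bits. Since $w'/\kappa\ge\kappa\ge\log D$, we can take $N\log D=O(w'/\kappa)$. The total number $M=\kappa^2N$ of digits satisfies
$$M\log D=O(Kw),\qquad M\ge4^d.\tag{1}$$

The value of the network is now
$$\mathrm{val}=\sum_{Y\in([D]^N)^{X\times X}}\ \prod_{x\in X}\tilde f_x(Y_{x,*})\prod_{y\in X}\tilde g_y(Y_{*,y}).$$
Here $\tilde f_x$ is the product of the tables in group $x$, and it vanishes if a padding bit is nonzero. The function $\tilde g_y$ is the indicator that the two ends of every wire in class $y$ agree. Each of these functions has $D^{M/\kappa}$ entries.

### 6.2 Passing to an exterior algebra

A *channel* is a triple $c=(u,j,a)\in X\times[N]\times[D]$, and $u(c)=u$ is its *shift*. Let $V$ be the rational vector space with a basis vector $\psi_{x,c}$ for each $x\in X$ and each channel $c$. Note that $\dim V=DM$. We equip the exterior algebra $\bigwedge V$ with the bilinear form $(\cdot,\cdot)$ for which the basis monomials are orthonormal.

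Using one fixed order of the pairs $(u,j)$, put
$$f_x=\sum_{Y_{x,*}}\tilde f_x(Y_{x,*})\bigwedge_{(u,j)}\psi_{x,(u,j,Y_{x,x+u,j})},\qquad g_y=\sum_{Y_{*,y}}\tilde g_y(Y_{*,y})\bigwedge_{(u,j)}\psi_{y,(u,j,Y_{y+u,y,j})}.$$
Let $f=\bigwedge_xf_x$ and $g=\bigwedge_yg_y$; both have degree $M$. Let $T$ be the algebra automorphism with $T\psi_{x,c}=\psi_{x+u(c),c}$.

For each $Y$, the map $T$ sends the corresponding monomial of $f$ to that of $g$, with the factors permuted by $(x,u,j)\mapsto(x+u,u,j)$. This permutation is even, because it has $\kappa/2$ transpositions for each pair $(u,j)$ with $u\neq0$. Distinct $Y$ give distinct monomials, so
$$\mathrm{val}=(g,Tf).$$

Write $x^{\oplus i}$ for $x$ with coordinate $i$ flipped. Let $\partial_{x,c}$ be the contraction with $\psi_{x,c}$, and let $\psi_{x,c}$ act by left multiplication. Define
$$H_i=\sum_{x\in X}\ \sum_{c:\,u(c)_i=1}\psi_{x^{\oplus i},c}\,\partial_{x,c}\qquad(i\in[d]).$$
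Each $H_i$ is a derivation of degree zero. On the Fourier basis $\phi_{\xi,c}=\sum_x(-1)^{\xi\cdot x}\psi_{x,c}$ of $V$, we have
$$H_i\phi_{\xi,c}=[u(c)_i=1]\,(-1)^{\xi_i}\phi_{\xi,c},\qquad T\phi_{\xi,c}=(-1)^{\xi\cdot u(c)}\phi_{\xi,c}.$$
The wedge products of $M$ distinct Fourier vectors therefore form a common eigenbasis of $\bigwedge^MV$. Let $\Pi_h$ be the projection onto the joint eigenspace of the $H_i$ with eigenvalues $h\in\{-M,\dots,M\}^d$. The *profile* of $(f,g)$ is the Laurent polynomial
$$F(\zeta)=\sum_h(g,\Pi_hf)\,\zeta_1^{h_1}\cdots\zeta_d^{h_d}.$$

Every Fourier monomial that occurs in $f$ has exactly $M/2$ factors with $u(c)_i=1$. If its eigenvalues are $h$, then $(M/2-h_i)/2$ of these factors have $\xi_i=1$. Hence
$$\mathrm{val}=\sum_h\Big(\prod_{i}(-1)^{(M/2-h_i)/2}\Big)[\zeta^h]F,\tag{2}$$
where the sum is over the support of $F$. It remains to compute the profile.

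### 6.3 Few derivatives determine the profile

The recursion uses slightly more general *instances*. An instance consists of:

- a subcube $X'\subseteq X$ of dimension $d'$, with the space $V'$ spanned by all $\psi_{x,c}$ with $x\in X'$;
- the element $g'=\bigwedge_{x\in X'}g_x$, of degree $M'=M/2^{d-d'}$;
- an element $f'=\bigwedge_{x\in X'}f'_x$, where each $f'_x$ is homogeneous, uses only basis vectors at $x$, and has at most $D^{M/\kappa}$ monomials.

Note that $\dim V'=DM'$. We number the free directions of $X'$ as $1,\dots,d'$. The operators $H_i$, the Fourier basis and the profile $F$ are defined as above, using only $X'$. If $\deg f'\neq M'$, then $F=0$.

**Lemma 11.** *Every exponent $h$ in the profile of an instance satisfies $\left|\sum_ih_i\right|\le M'\sqrt{2d'\ln D}$.*

*Proof.* Put $\sigma(\xi,c)=\sum_{i\le d'}[u(c)_i=1](-1)^{\xi_i}$. Then $\sum_ih_i$ is the sum of $\sigma$ over a set $J$ of $M'$ *distinct* pairs $(\xi,c)$. The set $J$ contains a $1/D$ fraction of all pairs.

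For a uniformly random pair and any real $\theta$, we have $\mathbb E\,e^{\theta\sigma}\le(\cosh\theta)^{d'}\le e^{\theta^2d'/2}$. Let $\bar\sigma$ be the mean of $\sigma$ on $J$. Jensen's inequality gives
$$e^{\theta\bar\sigma}\le\mathbb E_J\,e^{\theta\sigma}\le De^{\theta^2d'/2}.$$
Taking $\theta=\pm\sqrt{2\ln D/d'}$ yields $|\bar\sigma|\le\sqrt{2d'\ln D}$. ∎

**Lemma 12.** *Let $r=\lfloor M'\sqrt{8\ln D/d'}\rfloor$. A Laurent polynomial $F$ whose exponents obey the bound of Lemma 11 is determined by the Laurent polynomials*
$$F_{i,j}=\Big(\big(\zeta_i\tfrac{\partial}{\partial\zeta_i}\big)^jF\Big)\Big|_{\zeta_i=1}\qquad(1\le i\le d',\ 0\le j\le r).$$

*Proof.* By linearity, we may suppose that all $F_{i,j}$ vanish and must show $F=0$. Each $(\zeta_i-1)^{r+1}$ divides $F$. These factors are pairwise coprime, so their product divides $F$.

The difference between the largest and smallest total degree is additive on products of nonzero Laurent polynomials. If $F\ne0$, this difference is therefore at least
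$$d'(r+1)>2M'\sqrt{2d'\ln D},$$
which contradicts the bound on the exponents. ∎

Thus $F$ can be recovered from the $F_{i,j}$ by solving a linear system in at most $(2M+1)^d$ unknowns. The matrix of this system does not depend on the tables.

### 6.4 Splitting the cube

Fix an instance with $d'\ge d/2$, so that $r\le\delta M'$, and fix a direction $i$. Let $\Pi'_h$ denote the joint eigenprojections of the operators $H_l$ with $l\ne i$. Then
$$F_{i,j}=\sum_h(g',\Pi'_hH_i^{\,j}f')\,\zeta^h.$$

By the anticommutation relations, $H_i^{\,j}$ is a linear combination of operators $\psi_R\partial_{R'}$ with $|R|=|R'|\le j$. Here $R$ and $R'$ are sets of basis indices, and $\psi_R,\partial_{R'}$ are the corresponding ordered products. Over all $j\le r$, the number of these operators is at most
$$\binom{DM'}{\le\delta M'}^2\le(3D/\delta)^{2\delta M'}=D^{O(\delta M')},$$
since $1/\delta\le\sqrt d\le D$. Repeated multiplication finds the coefficients in time polynomial in this bound and $M$.

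Consider $f''=\psi_R\partial_{R'}f'$. All factors $f'_x$ are homogeneous, so each $\psi_{x,c}$ or $\partial_{x,c}$ changes only the factor at $x$, up to a known global sign. It does not increase the number of monomials in that factor. Hence $f''$ has the form required of an instance.

Split $X'$ into halves $X_0,X_1$ according to coordinate $i$. Then $f''=\pm f^0\wedge f^1$ and $g'=\pm g^0\wedge g^1$, where $(f^0,g^0)$ and $(f^1,g^1)$ are instances on the two halves.

The identification $\bigwedge V'=\bigwedge V_0\otimes\bigwedge V_1$ preserves the bilinear form. For $l\neq i$, the operator $H_l$ moves nothing between the halves, so it becomes $H_l\otimes1+1\otimes H_l$. It follows that
$$\sum_h(g',\Pi'_hf'')\,\zeta^h=\pm F^0(\zeta)\,F^1(\zeta),$$
where $F^0,F^1$ are the profiles of the two smaller instances.

With Lemma 12, the profile of our instance is thus obtained from at most $2d\cdot D^{O(\delta M')}$ profiles of instances of degree $M'/2$.

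### 6.5 Running time

Stop the recursion at depth $s=\lceil\log(1/\delta)\rceil\le d/2$, where $M'\le\delta M$. At this depth, $\bigwedge^{M'}V'$ has dimension $\binom{DM'}{M'}=D^{O(\delta M)}$. We compute the profile directly by expanding $f'$ and $g'$ in the Fourier basis.

The total number of calls is at most
$$(s+1)\prod_{t<s}2d\cdot D^{O(\delta M/2^t)}=(2d)^{O(s)}D^{O(\delta M)}.$$
The work in each call is polynomial in $D^{\delta M}$, $D^{M/\kappa}$ and $(2M+1)^d$.

By (1), we have $d\le\frac12\log M$. So $(2d)^{O(s)}$ and $(2M+1)^d$ are both $2^{O(\log^2M)}$, whereas $\delta M=\Omega(M/\sqrt{\log M})$. Also $1/\kappa\le\delta$. Including the set-up and the evaluation of (2), the total cost is
$$D^{O(\delta M)}=2^{O(Kw\,\eta(K))}.$$
This proves Lemma 10. ∎

## 7 Completing the proofs

*Proof of Theorem 1.* By Lemma 6 and interpolation, it suffices to evaluate $O(n^2)$ inner products of programs of length $b$ and width $n^{O(1)}$ in $2n$ variables. Put $L=b\log(2n/b)$ and apply Lemma 9 with $K=\lfloor m^{1/4}\rfloor$.

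We claim that $Kw=O(L)$, and check the three terms of $w$ in turn:

- $K^2\le n/b$ gives $b\log(4nK^2/b)=O(L)$;
- $K^2\le b\le L$;
- $K\log n\le b^{1/4}\big(\log b+\log(2n/b)\big)=O(L)$.

Moreover, $\eta(3K)=O(\eta(m))$ and $1/K=O(\eta(m))$. By Lemmas 9 and 10, each network is built and evaluated with $2^{O(L\eta(m))}$ operations.

The number of networks is $2^{O(\sqrt b\log(b+1))}$. This is also $2^{O(L\eta(m))}$, because $\eta(m)=\Omega(1/\sqrt{\log(b+4)})$. The time bound follows.

Given $A^{-1}$, the computation can be run without tests on matrix entries, and it divides only by constants. It therefore defines an arithmetic circuit in which the only nonconstant divisor is $\det A$. Strassen's elimination of divisions [23], applied at $A=I$, increases the size by a factor $n^{O(1)}$. ∎

*Proof of Theorem 2.* The first statement follows from Lemma 6, interpolation and Lemma 8. For the second, answer each query $\#\mathrm{Match}(G,10b)$ using Theorem 5. Since $G$ has $\nu=n^{O(1)}$ vertices and $n\geq2$, there is a constant $C$ with $C\ge10c_0$ and $n^C\ge c_0\nu^2$. ∎

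*Proof of Corollary 3.* The implication from 1 to 2 is Curticapean's theorem. For the converse, suppose that $\mathsf{FPT}=\#\mathsf W[1]$, so that counting $k$-cliques is fixed-parameter tractable.

Then $\#\mathrm{Match}(G,k)$ is fixed-parameter tractable as well. After clearing denominators, its value is determined by its residues modulo polynomially many primes of polynomial size. Modulo such a prime, an edge whose weight has residue $\rho$ can be replaced by $\rho$ parallel unweighted edges. The $k$-matchings of the resulting multigraph are the $k$-cliques of the graph in which two edges are adjacent when they are disjoint.

By Theorem 2, immanants can now be evaluated in time $\tau(b)$ times a polynomial, for some computable $\tau$. We may take $\tau$ to be increasing and time-constructible. Let $g(n)$ be the largest $b<n$ with $\tau(b)\le n$, or $0$ if there is none. Then $g\in\omega(1)$, and $g$ is computable in polynomial time. The hooks $(g(n)+1,1^{n-g(n)-1})$ computationally support growth $g$, and their immanants are computable in polynomial time. So statement 2 fails. ∎

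## 8 Conclusion and future work

The exponent of an immanant is sublinear in $b$, and up to changes of parameters it is the exponent of counting matchings. Two natural statements remain unproved.

**Linearly many boxes.** One would like time $2^{o(n)}$ for every immanant. Our argument falls short when $b=\Theta(n)$. Splitting the programs among $K$ nodes costs about $\log K$ wires per position, while contraction saves only a factor of about $\sqrt{\log K}$. This is why Theorem 1 needs $n/b\to\infty$.

**The exact exponent.** We do not know the true growth of the exponent in $b$. By Theorem 2, this is a single question for all shapes with a long first column. Lemma 9 is independent of Lemma 10, so faster contraction of its networks would directly improve Theorem 1. For example, a saving of $\sqrt{\log K}$ for those networks would remove the factor $\sqrt{\log\log m}$.
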